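\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Sharp Causality Constraint on Einstein-Weyl Gravity\\ in Five and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the couplings for which gravitational waves in Einstein-Weyl gravity on AdS$_D$, $D\ge5$, respect boundary causality. The time delay of a light ray crossing an arbitrary wave of massless gravitons is computed to second order in the amplitude and exactly in the Weyl-squared coupling $\gamma$. It is nonnegative for all waves and impact parameters if and only if $-1/24\le\kappa\gamma/L^2\le0$ for $D=5$, $-1/52\le\kappa\gamma/L^2\le0$ for $D=6$, and $\gamma=0$ for $D\ge7$. The last condition is stronger than the conformal collider and tachyon-free conditions combined. The whole noncritical range is excluded, and the boundary condition meant to remove its ghost fails at second order. The same computation gives a sharp bound on general quadratic gravity.
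\end{abstract}

\section{Introduction}

Curvature-squared terms improve the ultraviolet behaviour of gravity at the price of a massive spin-2 ghost \cite{stelle}. In anti-de Sitter (AdS) space one can try to remove the ghost by a boundary condition. This was proposed for topologically massive gravity in three dimensions \cite{lss}, and later for critical gravity in four and more dimensions \cite{critical}, where the ghost is tuned to be degenerate with the graviton.

The surviving graviton of critical gravity has zero energy. Following an observation of Maldacena on conformal gravity \cite{malda}, L\"u, Pang and Pope \cite{lpp} therefore considered a ghost with negative mass squared above the Breitenlohner-Freedman (BF) bound \cite{bf}. Such a mode decays more slowly than the graviton and can again be truncated. The resulting model is called Noncritical Einstein-Weyl (NEW) gravity, and its holography was studied in \cite{hjjy}.

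Higher curvature couplings are also restricted by causality of the boundary theory. In Gauss-Bonnet gravity, superluminal gravitons on a black brane \cite{blmsy} give bounds that match the positivity of energy flux in a conformal collider \cite{hm,bm,hofman,anyD}. For Einstein-Weyl gravity in five dimensions, Shu and Gong \cite{sg} studied tensor and vector perturbations of a black brane to first order in $\lambda=2\kappa\gamma/L^2$ and obtained
\begin{equation}\label{SG}
-\tfrac14<\lambda\lesssim\tfrac18 .
\end{equation}
They left open the scalar perturbations, higher dimensions, and an analysis at finite coupling. Hofman \cite{hofman} had computed the five-dimensional collider parameters at finite coupling. He also stressed that in a fourth-order theory it is unclear whether negative flux leads to any violation of causality.

The strongest general result is that of Camanho, Edelstein, Maldacena and Zhiboedov \cite{cemz}. They showed that the Gauss-Bonnet three-graviton vertex produces a time advance at short distance unless new particles intervene. Their argument does not settle the case where the new particle is a ghost. Edelstein, Ghosh, Laddha and Sarkar \cite{egls1,egls2} sent gravitons through shock waves of quadratic gravity in flat space (see also \cite{lousto}). For tensor and vector polarizations, at impact parameters set by the couplings, they found that the ghost can restore a positive delay \cite{egls2}. To our knowledge, the set of couplings for which the delay is positive for every polarization and impact parameter has not been determined.

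In this paper we find this set for Einstein-Weyl gravity in AdS, with the gravitons as the source and a light ray as the signal. This arrangement allows the fourth-order equations to be integrated along a light cone without expanding in the coupling. In five dimensions (\ref{SG}) is replaced by the sharp range $-1/12\le\lambda\le0$. For $D\ge7$ only Einstein gravity survives, and NEW gravity is excluded for every $D\ge5$.

Several ingredients come from earlier work. The causality criterion is that of Gao and Wald \cite{gw}. Engelhardt and Fischetti \cite{ef} reduced it, for linear perturbations of AdS, to the sign of a function on hyperbolic space. Positivity of that function in states of spinning particles underlies the holographic bounds of \cite{ahkt}. The quadratic Weyl term in the focusing equation was studied pointwise in \cite{fkm}. What we add is the exact second-order delay including the ghost, and the determination of its sign.

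Section two reviews the model. Section three introduces the wave background and the time delay, and section four solves for the delay in all three channels. The causality constraints are derived in section five and discussed in section six. Three longer proofs are given in the appendices.

\section{Einstein-Weyl Gravity: A Short Review}

It costs nothing to begin with the general quadratic action in $D=n+2\ge5$ dimensions,
\begin{equation}\label{action}
I=\int\dd^Dx\sqrt{-g}\Big[\frac1\kappa(R-2\Lambda)+\alpha R^2+\beta R_{ab}R^{ab}+\gamma\big(R_{abcd}R^{abcd}-4R_{ab}R^{ab}+R^2\big)\Big],
\end{equation}
with $\kappa=16\pi G$ and $\beta\ne0$. We assume an AdS vacuum $\bar g$ of radius $L$. Until the last section we set $L=1$ and absorb $\kappa$ into $\alpha,\beta,\gamma$. Up to terms proportional to $g_{ab}$, the field equations are
\begin{align}
0\simeq{}&R_{ab}+2\alpha\,(RR_{ab}-\nabla_a\nabla_bR)+\beta\,(\Box R_{ab}-\nabla_a\nabla_bR+2R_{acbd}R^{cd})\nonumber\\
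&+2\gamma\,\big(RR_{ab}-2R_{ac}R^c{}_b-2R_{acbd}R^{cd}+R_{acde}R_b{}^{cde}\big).\label{eom}
\end{align}
Every solution of the linearized Einstein equation solves the linearized field equations. There is also a spin-2 mode, which we call the ghost, with mass
\begin{equation}\label{mass}
M^2=-\frac Z\beta,\qquad Z=1-2(n+1)(n+2)\alpha-2(n+1)\beta-2(n-1)(n-2)\gamma .
\end{equation}
It is free of tachyons when $M^2\ge M_{BF}^2=-(n+1)^2/4$. Its dimension $\Delta$ is then the larger root of $\Delta(\Delta-n-1)=M^2$. The delay will depend only on $M^2$ and on the ratio
\begin{equation}
\mu=2\gamma/\beta .
\end{equation}

The quadratic terms combine into $\gamma\,C_{abcd}C^{abcd}$ when
\[
\alpha=-\frac{(n+2)(n-1)}{n(n+1)}\,\gamma,\qquad \beta=\frac{4(n-1)}n\,\gamma .
\]
This is Einstein-Weyl gravity, for which
\begin{equation}\label{EW}
Z=1+4(n-1)\gamma,\qquad M^2=-n-\frac{n}{4(n-1)\gamma},\qquad \mu=\frac{n}{2(n-1)} .
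\end{equation}
Note that $\mu$ is positive and independent of $\gamma$. The nonzero couplings fall into three classes:
\begin{itemize}
\item light ghost, $M_{BF}^2\le M^2\le0$: \ $\gamma\le-\frac1{4(n-1)}$ or $\gamma\ge\frac n{(n-1)^3}$;
\item tachyonic ghost, $M^2<M_{BF}^2$: \ $0<\gamma<\frac n{(n-1)^3}$;
\item heavy ghost, $M^2>0$: \ $-\frac1{4(n-1)}<\gamma<0$.
\end{itemize}
The first class consists of critical gravity ($M^2=0$) and NEW gravity.\footnote{Ref.~\cite{sg} defines NEW gravity by the same mass range but quotes the complementary interval of $\gamma$. The ranges given here agree at $n=2$ with those of \cite{lpp}. We treat every real $\gamma$, so both readings are covered.}

\section{Gravitational Waves and Light Cones in AdS}

We describe AdS as the cover of the quadric $-2UV+Y\cdot Y=-1$, with $Y\in\mathbb R^{1,n}$. The function $\Omega=[(Y^0)^2+\frac12(U+V)^2]^{-1/2}$ vanishes at the boundary. Tensors are measured with the positive metric $\bar g_{ab}+2N_aN_b$, where $N$ is the unit vector along global time. We write $f=O(\Omega^p)$ if $f$ and each of its covariant derivatives are bounded by a constant times $\Omega^p$ on finite time intervals.

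Our background is a smooth solution of the form
\begin{equation}\label{background}
g=\bar g+\epsilon\,h+\epsilon^2h^{(2)}+\dots,\qquad h=O(\Omega^{n+1}),\qquad h^{(2)}=O(\Omega^{(n+1)/2}),
\end{equation}
where $h$ solves the linearized Einstein equation. We call $h$ a \emph{graviton wave} and $h^{(2)}$ a \emph{completion} of it. The condition on $h^{(2)}$ is the usual source-free one, since it admits every normalizable mode with $\Delta\ge(n+1)/2$. The truncation used in critical and NEW gravity is the stronger requirement $h^{(2)}=O(\Omega^{n+1})$. The Weyl and Ricci tensors of (\ref{background}) have the expansions
\begin{equation}
C_{abcd}[g]=\epsilon\,C_{abcd}+\dots,\qquad R_{ab}+(n+1)g_{ab}=\epsilon^2\cE_{ab}+\dots .
\end{equation}

In pure AdS all light rays leaving a boundary point $p_-$ meet again at the antipodal point $p_+$, at the same time as the rays that travel along the boundary. By symmetry we may take this light cone to be $U=0$. Put $U=u$, $V=v-\frac12uv^2$ and $Y=(1-uv)\hat Y(y)$, where $\hat Y$ runs over the unit hyperbolic space $\Sigma=H_n$. Then
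\begin{equation}\label{gnc}
\dd\bar s^2=-2\,\dd u\,\dd v-u^2\dd v^2+(1-uv)^2q_{ij}\,\dd y^i\dd y^j .
\end{equation}
Here $q_{ij}$ is the metric of $\Sigma$. We denote its covariant derivative by $\cD_i$ and define
\begin{equation}
P=-\cD^2+n .
\end{equation}
On $u=0$ the vectors $k=\partial_v$, $l=\partial_u$ and an orthonormal frame $e_i$ of $\Sigma$ are parallel along $k$, and
\begin{equation}\label{frame}
\nabla_ik=0,\qquad \nabla_il=-v\,e_i,\qquad \nabla_ie_j=\cD_ie_j-v\,q_{ij}\,k .
\end{equation}
With $x=\hat Y^0=\cosh r$ one has there
\begin{equation}\label{norms}
\Omega^{-2}=x^2+\tfrac12v^2,\qquad |k|=x\Omega,\qquad |l|\le x/\Omega,\qquad|e_i|\le2x,\qquad\int\Omega^p\,\dd v\propto x^{1-p}\quad(p>1).
\end{equation}

In the metric (\ref{background}) the light cone of $p_-$ is $u=\epsilon\zeta_1(v,y)+\epsilon^2\zeta_2(v,y)$, with $\zeta_{1,2}\to0$ as $v\to-\infty$. Its induced metric must be degenerate, which gives
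\begin{align}
2\partial_v\zeta_1&=h_{kk},\nonumber\\
2\partial_v\zeta_2&=h^{(2)}_{kk}+\zeta_1\partial_uh_{vv}+h_{kl}h_{kk}-\zeta_1^2-(h_{ki}-\cD_i\zeta_1)(h_k{}^i-\cD^i\zeta_1).\label{eikonal}
\end{align}
To linear order in a perturbation $f_{ab}$ and the corresponding displacement $\zeta$, the generators are $\partial_v-(f_k{}^i-\cD^i\zeta)\partial_i$ and the cuts of constant $v$ have metric $(1-2v\zeta)q_{ij}+f_{ij}$. The expansion is therefore
\begin{equation}\label{theta}
\theta=-P\zeta+\tfrac12\partial_vf^i{}_i-\cD^if_{ki}-\tfrac n2\,vf_{kk}.
\end{equation}
By (\ref{norms}), the last three terms vanish as $v\to\pm\infty$ at fixed $y$.

We now apply the Raychaudhuri equation order by order. At first order it reads $\partial_v\theta_1=0$, so $\theta_1=0$ and $P\zeta_1(+\infty,y)=0$. Since $\zeta_1(+\infty,y)=O(x^{-n})$, the maximum principle gives $\zeta_1(+\infty,y)=0$. Thus there is no delay at first order. The first-order shear $\sigma_{ij}$ is traceless, vanishes at both ends of each generator, and obeys $\partial_v\sigma_{ij}=-C_{kikj}$.

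At second order the Raychaudhuri equation is $\partial_v\theta_2=-\sigma_{ij}\sigma^{ij}-\cE_{kk}$. Here $\theta_2$ is (\ref{theta}) evaluated on $(h^{(2)},\zeta_2)$, plus terms quadratic in $(h,\zeta_1)$ which vanish at both ends. Define
\begin{equation}\label{defs}
\tau=\zeta_2(+\infty,y),\qquad Q_{ij}=\int\sigma_{im}\sigma_j{}^m\,\dd v,\qquad Q=Q^i{}_i,\qquad\rho=\int\cE_{kk}\,\dd v .
\end{equation}
Integration over $v$ then yields
\begin{equation}\label{focus}
P\tau=Q+\rho .
\end{equation}

We also need the behaviour of these functions at large $r$. From (\ref{norms}) one finds $|\zeta_1|\lesssim x^2\Omega^{n+2}$ and $|\cD\zeta_1|\lesssim x^3\Omega^{n+2}$. The quadratic terms in (\ref{eikonal}) are then bounded by $x^6\Omega^{2n+4}$ and contribute $O(x^{3-2n})$ to $\tau$. In $C_{kikj}$ we may shift $e_i$ along $k$ until it is orthogonal to $N$, so $|\sigma|\lesssim x^2\Omega^{n+2}$. Hence
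\begin{equation}\label{decay}
\tau,\ \rho=O(e^{-(n-1)r/2}),\qquad Q_{ij}=O(e^{-(2n-1)r}).
\end{equation}
Since $3-2n\le-n$, we also obtain
\begin{equation}\label{trunc}
\tau=O(e^{-nr})\quad\text{if}\quad h^{(2)}=O(\Omega^{n+1}).
\end{equation}

The function $\tau$ is the time delay, by the argument used at linear order in \cite{ef}. At late $v$ a generator points along $\partial_V+\epsilon^2(-\tau\hat Y+\cD^i\tau\,e_i)$ in the embedding space. The second term is the displacement of its endpoint from $p_+$, and $-\hat Y$ is a future-directed unit timelike vector there, orthogonal to the $e_i$. If $\tau\ge0$, no endpoint moves into the past of $p_+$. If $\tau$ is negative somewhere, it has a negative minimum by (\ref{decay}). At the minimum $\cD_i\tau=0$, so that ray arrives in the timelike past of $p_+$, at a point which no boundary signal from $p_-$ can reach. Boundary causality at order $\epsilon^2$ is therefore the condition
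\begin{equation}\label{BCC}
\tau\ge0 .
\end{equation}

\section{Second-Order Equations on the Light Cone}

\subsection{Equation for the ghost}

In Einstein gravity $\rho=0$, and (\ref{focus}) gives a positive delay. To find $\rho$ in the theory (\ref{action}) we expand (\ref{eom}). At order $\epsilon^2$, and up to multiples of the metric,
\begin{gather*}
RR_{ab}\simeq-(n+1)(n+2)\cE_{ab},\qquad R_{ac}R^c{}_b\simeq-2(n+1)\cE_{ab},\\
R_{acbd}R^{cd}\simeq-n\,\cE_{ab},\qquad R_{acde}R_b{}^{cde}\simeq C_{acde}C_b{}^{cde}-4\cE_{ab}.
\end{gather*}
Contracting with $k^ak^b$, we get
\begin{equation}\label{kk}
Z\cE_{kk}+\beta\,[(\Box+2)\cE]_{kk}-(2\alpha+\beta)\,\partial_v^2\cE^a{}_a+2\gamma\,C_{kabc}C_k{}^{abc}=0 .
\end{equation}
For a symmetric tensor $f_{ab}$, the AdS curvature gives $([\nabla_l,\nabla_k]f)_{kk}=2f_{kk}$. Together with (\ref{frame}) this implies
\begin{equation}
[(\Box+2)f]_{kk}=-Pf_{kk}+\partial_v\big[nvf_{kk}-2(\nabla_lf)_{kk}\big].
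\end{equation}
When (\ref{kk}) is integrated over $v$, the total derivatives drop out by (\ref{norms}). What remains is
\begin{equation}\label{ghost}
(P+M^2)\rho=\mu J,\qquad J=\int C_{kabc}C_k{}^{abc}\,\dd v=O(e^{-(2n+1)r}).
\end{equation}
In Appendix \ref{appA} we show that the source depends on the wave only through $Q_{ij}$:
\begin{equation}\label{J}
J=(\cD^2-n+2)\,Q-2\,\cD^i\cD^jQ_{ij}.
\end{equation}
For $n=2$ one has $Q_{ij}=\frac12Qq_{ij}$ and $J=0$, as expected from the topological nature of the Gauss-Bonnet term in four dimensions. For $n\ge3$ gravitons do source the ghost.

\subsection{Time delay in the three channels}

In this subsection $M^2\ge M_{BF}^2$. We divide the volume form of $\Sigma$ by the area of the unit $(n-1)$-sphere. The decaying Green function of $P+M^2$, at geodesic distance $r$, is then normalized by $-\sinh^{n-1}\!r\;G_M'\to1$ as $r\to0$. It is a positive multiple of
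\begin{equation}\label{green}
(\cosh r)^{1-\Delta}\,{}_2F_1\Big(\frac{\Delta-1}2,\frac\Delta2;\Delta-\frac{n-1}2;\frac1{\cosh^2r}\Big).
\end{equation}
The series has positive coefficients, so $G_M$ is positive and decreasing. It falls off as $e^{-(\Delta-1)r}$. The Green function of $P$ is $G_0\sim e^{-nr}$.

The bounds (\ref{decay}) leave no homogeneous solution free. Indeed, let $\varphi(r)$ be the regular radial solution of $(P+M^2)\varphi=0$ with $\varphi(0)=1$. The spherical mean about $y$ of any homogeneous solution $f$ equals $f(y)\varphi(r)$. Now $\varphi\sim e^{(\Delta-n)r}$, or $re^{-(n-1)r/2}$ at the BF bound, so $f=O(e^{-(n-1)r/2})$ forces $f=0$. It follows that $\rho=\mu\,G_M*J$, and then from (\ref{focus}) that
\begin{equation}\label{conv}
\tau=G_0*Q+\mu\,F*J,\qquad F=G_0*G_M .
\end{equation}

Write $s=\sinh r$ and introduce
\begin{equation}\label{AW}
A=s^{-n}\int_0^st^{n-1}G_M\,\dd t,\qquad W=nA-G_M=-s^{-n}\int_0^st^n\,\frac{\dd G_M}{\dd t}\,\dd t>0,
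\end{equation}
where $G_M$ is regarded as a function of $t=\sinh r$ under the integrals. Multiplying $PF=G_M$ by $\sinh^{n-1}\!r\cosh r$ and integrating gives $F'\coth r-F=-A$. The equation itself then gives $F''-F=W-A$. Thus, with $\hat r$ the unit radial vector,
\begin{equation}
(\cD^i\cD^j-q^{ij})F=-A\,q^{ij}+W\,\hat r^i\hat r^j .
\end{equation}
We insert (\ref{J}) in (\ref{conv}) and integrate by parts. No term arises at infinity because of (\ref{decay}), and none at $r=0$ because $F'=o(r^{1-n})$. The result is
\begin{equation}\label{delay}
\tau(y)=\int_\Sigma Q(y')\,K(r,\eta)\,\dd y',\qquad K=G_0+\mu\,(2A-G_M-2\eta W),\qquad\eta=\frac{Q_{ij}\hat r^i\hat r^j}{Q},
\end{equation}
where $r$ is the distance from $y$ to $y'$ and $\eta$ is evaluated at $y'$. This formula is exact in the couplings, and it is the same for all completions of a given wave.

An eigenvalue of a traceless symmetric matrix $\sigma$ has square at most $\frac{n-1}n|\sigma|^2$. Hence $0\le\eta\le\frac{n-1}n$. The polarizations can be classified by rotations about $\hat r$:
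\begin{itemize}
\item tensor type, $\sigma_{ij}\hat r^j=0$, $\eta=0$: \ $K_T=G_0+\mu(2A-G_M)$;
\item vector type, $\sigma_{ij}\propto\hat r_{(i}e_{j)}$ with $e\perp\hat r$, $\eta=\frac12$: \ $K_V=G_0-\mu(n-2)A$;
\item scalar type, $\sigma_{ij}\propto\hat r_i\hat r_j-\frac1nq_{ij}$, $\eta=\frac{n-1}n$: \ $K_S=G_0-\mu\frac{n-2}nS$,
\end{itemize}
where
\begin{equation}
S=2nA-G_M=G_M+2W .
\end{equation}
Since $K$ is linear in $\eta$ and $W>0$, its smallest value is $K_S$ for $\mu>0$ and $K_T$ for $\mu<0$.

\section{Causality Constraints}

Appendix \ref{appB} shows that graviton waves can be localized on $\Sigma$. Precisely, given a point $y_1$ and a nonzero traceless symmetric $\varepsilon_{ij}$, there are waves with $Q\not\equiv0$ supported in an arbitrarily small ball about $y_1$, on which $Q_{ij}/Q$ is arbitrarily close to $\varepsilon_{im}\varepsilon_j{}^m/|\varepsilon|^2$.

For $M^2\ge M_{BF}^2$ formula (\ref{delay}) therefore gives an alternative. If $K_T$ and $K_S$ are nonnegative for all $r>0$, every completion of every wave obeys (\ref{BCC}), and we call the theory causal. Otherwise there is a wave all of whose completions violate (\ref{BCC}), and we call the theory acausal. We do not need to construct completions. If that wave had none, the theory would already be inconsistent with the boundary conditions (\ref{background}).

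The first three subsections assume $\mu>0$, which includes Einstein-Weyl gravity.

\subsection{Light ghost}

Let $M_{BF}^2\le M^2\le0$, so that $\Delta\le n+1$. The integral in (\ref{AW}) then diverges as $s\to\infty$, and $A/G_0\to\infty$.

Take a localized wave at $y_1$ with scalar polarization about some direction, and let $y$ go to infinity along the geodesic leaving $y_1$ in that direction. Since $\frac{n-1}n>\frac12$, a sufficiently small support has $\eta\ge\frac12$ throughout, uniformly for distant $y$. Hence $K\le K_V$ on the support, and
\begin{equation}\label{light}
e^{nr}\,\tau(y)\longrightarrow-\infty .
\end{equation}
The theory is acausal at arbitrarily large impact parameter.

Moreover, (\ref{light}) contradicts (\ref{trunc}). This graviton wave has no completion that satisfies the truncating boundary condition. Thus in $D\ge5$ the ghost of NEW gravity, and likewise the logarithmic mode of critical Einstein-Weyl gravity, cannot be removed beyond linear order while all gravitons are kept. A linearization instability at the critical point was found by a different argument in \cite{at}. The obstruction here holds throughout the noncritical range.

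\subsection{Tachyonic ghost}

For $M^2<M_{BF}^2$ we use (\ref{focus}) and (\ref{ghost}) directly. Take a localized wave at $y_1$, and center the regular radial solution $\varphi$ there. At $y_1$ we have $\cD_i\cD_j\varphi=(1+M^2/n)q_{ij}$. By (\ref{J}), as the support shrinks,
\begin{equation}
\int_\Sigma\varphi J\Big/\int_\Sigma Q\ \longrightarrow\ \frac{n-2}n\,M^2\ne0 .
\end{equation}
Let $\bar\rho$ and $\bar\tau$ be the spherical means about $y_1$. Outside the support, $\bar\rho$ solves the homogeneous equation. By Green's identity its Wronskian with $\varphi$ is proportional to $\mu\int\varphi J\neq0$. So $\bar\rho$ is a nonzero solution, and below the BF bound it oscillates with envelope $e^{-(n-1)r/2}$.

In the same region $\bar\tau+\bar\rho/M^2$ is annihilated by $P$ and decays, so it is a multiple of $G_0\sim e^{-nr}$. Therefore $\bar\tau$ changes sign, whichever completion is chosen, and the theory is acausal. This argument uses only $\mu\ne0$.

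\subsection{Heavy ghost}

Let $M^2>0$. As $r\to0$ one has $G_M/G_0\to1$ and $A/G_0\to\frac12$. As $r\to\infty$ one has $G_M/G_0\to0$ and $A/G_0\to(n+1)/M^2$, by (\ref{first}) below. Hence $S/G_0$ tends to $n-1$ at short distance and to $2n(n+1)/M^2$ at long distance. We prove in Appendix \ref{appC} that it never exceeds the larger of these limits:
\begin{equation}\label{sup}
\sup_{r>0}\frac S{G_0}=\max\Big\{n-1,\ \frac{2n(n+1)}{M^2}\Big\}.
\end{equation}
It follows that the theory is causal if and only if
\begin{equation}\label{main}
\mu\le\frac n{(n-1)(n-2)}\qquad\text{and}\qquad\mu\le\frac{M^2}{2(n+1)(n-2)} .
\end{equation}

For Einstein-Weyl gravity we substitute (\ref{EW}). The first inequality becomes $n\le4$. Indeed,
\begin{equation}\label{short}
\lim_{r\to0}\frac{K_S}{G_0}=\frac{6-D}2
\end{equation}
for every $\gamma\ne0$ above the BF bound. The second inequality becomes $M^2\ge n(n+1)(n-2)/(n-1)$, or
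\begin{equation}\label{lower}
-\frac1{4(n^2-3)}\le\gamma<0 .
\end{equation}
This means $M^2\ge6$ in five dimensions and $M^2\ge40/3$ in six.

\subsection{Comparison with the collider bounds}

At long distance and for $M^2>0$, (\ref{delay}) reduces to
\begin{equation}\label{t2}
\frac K{G_0}\longrightarrow1+t_2\Big(\eta-\frac1n\Big),\qquad t_2=-\frac{2n(n+1)\mu}{M^2}=\frac{4n(n+1)\gamma}Z .
\end{equation}
This is the energy flux of a conformal collider with $t_4=0$ \cite{hm,anyD}. For five-dimensional Einstein-Weyl gravity it gives $\gamma=t_2/(48-8t_2)$, which is the finite-coupling relation in \cite{hofman}. This provides an independent check of (\ref{ghost}) and (\ref{J}).

The collider bounds $-n/(n-2)\le t_2\le n$ allow the Einstein-Weyl couplings
\begin{equation}\label{collider}
-\frac1{4(n^2-3)}\le\gamma\le\frac18 .
\end{equation}
For $D\ge7$ two tachyon-free intervals lie inside this range. One is (\ref{lower}), and the other is the piece $n/(n-1)^3\le\gamma\le1/8$ of the NEW range. Both are removed by (\ref{short}).

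\section{Conclusions and Discussions}

We have computed the leading time delay produced by an arbitrary graviton wave in AdS, exactly in the curvature-squared couplings. With $\kappa$ and $L$ restored, and with the Einstein point included, Einstein-Weyl gravity is causal at this order if and only if
\begin{equation}\label{result}
\begin{aligned}
D=5:&\qquad-\tfrac1{24}\le\kappa\gamma/L^2\le0,\quad\text{that is,}\quad-\tfrac1{12}\le\lambda\le0,\\
D=6:&\qquad-\tfrac1{52}\le\kappa\gamma/L^2\le0,\\
D\ge7:&\qquad\gamma=0 .
\end{aligned}
\end{equation}
The five-dimensional range lies strictly inside (\ref{SG}), and its lower end comes from the scalar polarization. No critical or noncritical coupling belongs to (\ref{result}).

For $D=5,6$ the intervals coincide with the tachyon-free part of (\ref{collider}). The new information there is twofold. Outside these intervals a light ray really does outrun the boundary light cone, which answers the question of \cite{hofman} for such signals. Inside them, no polarization or impact parameter gives a further constraint at this order. For $D\ge7$ the result goes beyond the collider bounds.

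For the general action (\ref{action}) with $\gamma/\beta>0$, the necessary and sufficient condition is
\begin{equation}\label{general}
\frac\gamma\beta\le\min\Big\{\frac{D-2}{2(D-3)(D-4)},\ \frac{M^2L^2}{4(D-1)(D-4)}\Big\},
\end{equation}
which in particular requires $M^2>0$. The first entry does not involve $\alpha$ or $L$. It measures how large a Gauss-Bonnet coupling the ghost can compensate, and so quantifies the mechanism proposed in \cite{egls2}. For $\gamma/\beta<0$ the exact condition is that $M^2\ge M_{BF}^2$ and $K_T\ge0$ for all $r$. We have not reduced this to a closed inequality on the couplings.

The scope of these statements should be kept in mind. The signal follows the light cone of the metric, as a minimally coupled massless field does. The action is taken as an exact classical theory. For a very heavy ghost the advance (\ref{short}) occurs within its Compton wavelength, so it does not constrain an effective theory with a lower cutoff. Finally, the sufficiency of (\ref{result}) concerns order $\epsilon^2$ and waves that contain no ghost at order $\epsilon$. The heavy ghost remains in the spectrum of the two surviving families. Whether strong fields, such as those of black branes, narrow these families further is an open question.

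\appendix

\section{Expression for $J$}\label{appA}

Repeated frame indices are summed. Using $g^{ab}=-k^al^b-l^ak^b+e_i^ae_i^b$,
\begin{equation}\label{CC}
C_{kabc}C_k{}^{abc}=C_{kijm}C_{kijm}-4C_{kikj}C_{kilj}-2C_{kikl}C_{kikl}.
\end{equation}
Tracelessness of the Weyl tensor gives $C_{kikl}=-C_{kmim}$ and $C_{kilj}+C_{kjli}=C_{imjm}$.

Label the generators of the perturbed cone by $y$. Its cuts then have metric $q_{ij}+\epsilon\,\delta q_{ij}$, with $\partial_v\delta q_{ij}=2\sigma_{ij}$. Their null second fundamental forms are $\epsilon\sigma_{ij}$ and $-vq_{ij}+O(\epsilon)$, and their normal connection is $O(\epsilon)$, by (\ref{frame}). At first order the optical, Codazzi and contracted Gauss equations are therefore
\begin{equation}
C_{kikj}=-\partial_v\sigma_{ij},\qquad C_{kijm}=\cD_m\sigma_{ij}-\cD_j\sigma_{im},\qquad C_{imjm}=\mathcal R_{ij}[\delta q]-(n-2)v\,\sigma_{ij}.
\end{equation}
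Here $\mathcal R_{ij}$ is the linearization of $\mathrm{Ric}_{ij}+(n-1)q_{ij}$ on $\Sigma$. On a traceless tensor it is
\[
\mathcal R_{ij}[\sigma]=\cD_m\cD_{(i}\sigma_{j)m}-\tfrac12\cD^2\sigma_{ij}+(n-1)\sigma_{ij}.
\]
The middle term of (\ref{CC}) equals $2\,\partial_v\sigma_{ij}\,C_{imjm}$. We integrate it by parts in $v$, using $\sigma=O(|v|^{-n-2})$, and obtain $-4\int\sigma_{ij}\mathcal R_{ij}[\sigma]\,\dd v+(n-2)Q$. Adding the other two terms gives
\begin{align}
J=\int\dd v\,\Big[&2|\cD\sigma|^2+2\sigma_{ij}\cD^2\sigma_{ij}-(3n-2)|\sigma|^2\nonumber\\
&-2\big(\cD_i\sigma_{mj}\,\cD_m\sigma_{ij}+\cD_i\sigma_{ij}\,\cD_m\sigma_{mj}+2\sigma_{ij}\cD_m\cD_i\sigma_{mj}\big)\Big].
\end{align}
The first two terms are $\cD^2|\sigma|^2$. On $H_n$ one has $\cD_m\cD_i\sigma_{mj}=\cD_i\cD_m\sigma_{mj}-n\sigma_{ij}$, so the round bracket equals $\cD_i\cD_m(\sigma_{ij}\sigma_{mj})-n|\sigma|^2$. This proves (\ref{J}).

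\section{Localized graviton waves}\label{appB}

Let $\mathcal V$ be the space of complex solutions of the linearized Einstein equation for which the bounds $h=O(\Omega^{n+1})$ hold uniformly in time. It contains the normal modes of global AdS and is invariant under isometries. For $h\in\mathcal V$ put $\hat\sigma_{ij}(\omega,y)=\int e^{i\omega v}\sigma_{ij}\,\dd v$. This is continuous in $\omega$ and $y$.

We first show that $\hat\sigma_{ij}(1,y_1)$ can be prescribed. Its possible values form a space invariant under the rotations $SO(n)$ about $y_1$. Traceless symmetric tensors are irreducible for $n\ge3$, so this space is either everything or zero. Suppose it is zero. Using $SO(1,n)$, the boost that rescales $v$, and complex conjugation, we get $\hat\sigma=0$ for all $\omega\ne0$ and all $y$. Then $C_{kikj}=0$ on the cone for every $h\in\mathcal V$. By symmetry the same holds at every point and for every null direction, which forces $C_{abcd}=0$. This is false for the normal modes. Hence some $h\in\mathcal V$ has $\hat\sigma_{ij}(1,y_1)=\varepsilon_{ij}$.

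To localize this solution we use the isometries
\[
T_z:\ (U,V,Y)\mapsto\big(U,\ V+z\cdot Y+\tfrac12z^2U,\ Y+zU\big),\qquad z\in\mathbb R^{1,n}.
\]
On the cone they act by $v\mapsto v+z\cdot\hat Y$, so they multiply $\hat\sigma$ by $e^{-i\omega z\cdot\hat Y}$. They distort $\Omega$ and the tensor norm by factors at most polynomial in $z$. To see this, note that $T_z$ is polynomial in $z$, that $\Omega^{-1}$ is comparable to the Euclidean norm of the embedding vector, and that $N$ is $\Omega$ times a Killing vector.

Consequently $h_\phi=\int\phi(z)\,T_z^*h\,\dd z$ belongs to $\mathcal V$ for every Schwartz function $\phi$. Its shear has transform $\hat\phi(\omega\hat Y)\,\hat\sigma(\omega,y)$. Choose $\hat\phi$ smooth and supported in a small ball about the timelike vector $\hat Y(y_1)$. The product is then supported near $(\omega,y)=(1,y_1)$. By Parseval's identity, the real graviton wave $\mathrm{Re}\,h_\phi$ has
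\begin{equation}
Q_{ij}(y)=\frac1{4\pi}\int|\hat\phi(\omega\hat Y)|^2\ \mathrm{Re}\big(\hat\sigma_{im}\hat\sigma^*_{jm}\big)\,\dd\omega .
\end{equation}
Shrinking the ball and using the continuity of $\hat\sigma$ gives the waves required in section five.

\section{Bound on $S/G_0$}\label{appC}

Here we prove (\ref{sup}) for $M^2>0$ and $n\ge3$. Put $\vartheta=s\,\dd/\dd s$. On radial functions
\[
P=-(\vartheta-1)(\vartheta+n)-s^{-2}\vartheta(\vartheta+n-2).
\]
Define the positive functions $E=-\vartheta G_M$ and $E_0=-\vartheta G_0$. Both behave as $s^{2-n}$ for $s\to0$. Integrating the equations for $G_M$ and $G_0$ against $\sinh^{n-1}\!r\cosh r$ gives
\begin{equation}\label{first}
G_M+(1+s^{-2})E+M^2A=s^{-n},\qquad G_0+(1+s^{-2})E_0=s^{-n}.
\end{equation}
In particular $s^nA\to1/M^2$ and $s^nG_0\to1/(n+1)$ at infinity.

The function $B=s^{-n}-(n+1)G_0$ is positive. Indeed, (\ref{first}) gives $B-B'\coth r=ns^{-n-2}>0$, so $B/\cosh r$ decreases to zero.

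We use the two operators
\begin{equation}
\cO_1=P+M^2-2s^{-2}\vartheta,\qquad\cO_2=\cO_1-4\vartheta-2(n+1).
\end{equation}
Written as operators on $s^nf$, they are
\begin{align*}
s^n\cO_1s^{-n}&=-\vartheta(\vartheta-n-1)-s^{-2}\vartheta(\vartheta-n)+M^2,\\
s^n\cO_2s^{-n}&=-(\vartheta+2)(\vartheta-n+1)-s^{-2}\vartheta(\vartheta-n)+M^2 .
\end{align*}
Their zeroth-order coefficients, $M^2$ and $M^2+2(n-1)$, are positive. So each obeys a maximum principle: if $\cO_if\ge0$ and $s^nf$ has nonnegative limits at $0$ and $\infty$, then $f\ge0$. Otherwise $s^nf$ would have a negative interior minimum, at which $\cO_if<0$.

Since $(\vartheta+n)A=G_M$, the first relation in (\ref{first}) says that $\cO_1A=s^{-n}$. We apply $n-\vartheta$ to it, using $S=(n-\vartheta)A$ and $\vartheta s^{-2}=s^{-2}(\vartheta-2)$. We also use $PG_0=0$. This gives
\begin{equation}\label{O1}
\cO_1S=2ns^{-n}-2s^{-2}E,\qquad\cO_1G_0=M^2G_0+2s^{-2}E_0 .
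\end{equation}
Applying $\vartheta$ to the equations for $G_M$ and $G_0$ gives
\begin{equation}\label{O2}
\cO_2(s^{-2}E)=0,\qquad\cO_2(s^{-2}E_0)=M^2s^{-2}E_0 .
\end{equation}
From (\ref{first}) and (\ref{O1}) we have $\cO_2G_0=(M^2-2n-6)G_0+4s^{-n}-2s^{-2}E_0$. Since $\cO_2s^{-n}=(M^2+2n-2)s^{-n}$, it follows that
\begin{equation}\label{O2B}
\cO_2B=(M^2-2n-6)B+2(n+1)s^{-2}E_0 .
\end{equation}

Now set $c_M=2n(n+1)/M^2$ and $H=s^{-2}(c_ME_0+E)-nB$. Equations (\ref{O1})--(\ref{O2B}) combine into
\begin{equation}\label{chain}
\cO_1(c_MG_0-S)=2H,\qquad\cO_2H=n\,(2n+6-M^2)\,B .
\end{equation}
Let $M_*^2=2n(n+1)/(n-1)$. Note that $M_*^2\le2n+6$ for $n\ge3$.

Suppose first that $M^2\le M_*^2$. Then $\cO_2H\ge0$, while $s^nH$ tends to $c_M+1-n\ge0$ at $s=0$ and to $0$ at infinity. Hence $H\ge0$. The function $s^n(c_MG_0-S)$ vanishes at both ends, so a second use of the maximum principle gives $S\le c_MG_0$.

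Suppose next that $M^2>M_*^2$, and mark with a star the functions for mass $M_*$. By (\ref{O2}),
\[
\cO_2\big[s^{-2}(E_*-E)\big]=(M^2-M_*^2)\,s^{-2}E_*>0,
\]
and $s^{n-2}(E_*-E)$ vanishes at both ends. Hence $E\le E_*$. Since $G_M=\int_s^\infty E\,\dd t/t$ and $W=s^{-n}\int_0^st^{n-1}E\,\dd t$, we obtain $S\le S_*\le(n-1)G_0$.

The values $n-1$ and $c_M$ are approached as $r\to0$ and $r\to\infty$ respectively, so (\ref{sup}) follows.

As a check, take $n=3$ and $M^2=M_*^2=12$. Then $G_0=e^{-2r}/\sinh r$ and $G_M=e^{-4r}/\sinh r$. Direct integration gives $A=\frac16(2+e^{-2r})G_0$, so $S=2G_0$ identically, as (\ref{chain}) requires.

\end{document}
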